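# Finitely many electrodes determine the conductivity in $p$-Calderón's problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the inverse problem for the $p$-conductivity equation
$$\operatorname{div}\left(\sigma|\nabla u|^{p-2}\nabla u\right)=0,\qquad 1<p<\infty,\quad p\neq2,$$
when voltage is applied only through finitely many electrodes and the conductivity is known near the boundary. In the plane, every sufficiently fine array of electrodes determines the conductivity among all smooth conductivities obeying given a priori bounds. Any five electrodes already determine it up to finitely many parameters. In every dimension, a fine array determines all conductivities close to a constant. The classes of unknowns are infinite-dimensional, and all three statements are false for $p=2$. The proofs use a critical point of the potential as a probe, which the electrode voltages move around inside the body.

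## 1. Calderón's problem with finitely many electrodes

A device for electrical impedance tomography has finitely many electrodes. If the body obeys Ohm's law, then everything the device can record fits into a finite matrix, and only finitely many features of the conductivity can be recovered. If the body obeys a power law, then responses cannot be superposed, and the record is a non-linear function of the electrode voltages. We ask whether this function determines the conductivity.

The following notation is used in all sections:

- The exponent satisfies $1<p<\infty$ and $p\ne2$, and $J(\xi)=|\xi|^{p-2}\xi$.
- The set $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded domain with smooth boundary.
- The conductivity is unknown in a compact set $K\subset\Omega$. We fix domains with $K\subset\Omega'\Subset\Omega''\Subset\Omega$.
- Conductivities are positive functions on $\mathbb R^d$.

### 1.1. Measurements

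An *array* consists of disjoint closed sets $e_1,\dots,e_M\subset\partial\Omega$ with non-empty relative interiors, called electrodes. We use the shunt model, in which the electrodes are perfect conductors and the gaps are insulated (see [23]). For voltages $U\in\mathbb R^M$ the dissipated power is
$$P_\sigma(U)=\min\Big\{\int_\Omega\sigma|\nabla v|^p\,dx\;:\;v\in W^{1,p}(\Omega),\ v=U_l\text{ on }e_l\Big\}.$$
The minimizer is unique and solves the $p$-conductivity equation. The current through $e_l$ is $p^{-1}\partial P_\sigma/\partial U_l$, so knowing $P_\sigma$ is the same as knowing the voltage to current map. We write $E_\sigma(f)$ for the minimal energy with Dirichlet data $f$ on all of $\partial\Omega$. The derivative of $E_\sigma/p$ is the Dirichlet to Neumann map.

Fix $0<\kappa\le 1/4$. An array has *mesh* $\delta$ if there are points $y_l\in\partial\Omega$ such that

- $\partial\Omega\cap B(y_l,\kappa\delta)\subset e_l\subset B(y_l,\delta)$,
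- the balls $B(y_l,2\delta)$ are disjoint,
- the balls $B(y_l,\delta/\kappa)$ cover $\partial\Omega$.

### 1.2. Results

Fix a smooth conductivity $\sigma_*$ and positive numbers $c_*,b_0,b_1,\dots$, and let
$$\mathcal S=\big\{\sigma\in C^\infty(\mathbb R^d):\ \sigma=\sigma_*\text{ outside }K,\ \ \sigma\ge c_*\text{ in }K,\ \ \|\sigma-\sigma_*\|_{C^j}\le b_j\text{ for all }j\big\}.$$
This class is compact in $C^\infty$. The bounds need not be small.

**Theorem 1.1.** *Suppose $d=2$. There is $\delta_0>0$ such that the following holds for every array with mesh $\delta<\delta_0$: if $\sigma,\sigma'\in\mathcal S$ and $P_\sigma=P_{\sigma'}$, then $\sigma=\sigma'$.*

Five electrodes recover all but finitely many degrees of freedom.

**Theorem 1.2.** *Suppose $\Omega\subset\mathbb R^2$ is simply connected and the array consists of five disjoint arcs. Let $(f_i)$ be a dense sequence in $C^\infty(\partial\Omega)$. There is an integer $n$ such that $\sigma,\sigma'\in\mathcal S$ with $P_\sigma=P_{\sigma'}$ coincide if one of the following holds:*

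1. *$\int(\sigma-\sigma')x^\beta\,dx=0$ for all $|\beta|\le n$;*
2. *$E_\sigma(f_i)=E_{\sigma'}(f_i)$ for all $i\le n$.*

In particular, the conductivities in $\mathcal S$ with given five-electrode data form a set that embeds in a Euclidean space of fixed dimension.

**Theorem 1.3.** *Suppose $d\ge2$. There are an integer $N=N(d,p)$ and numbers $\varepsilon,\delta_0>0$ such that the following holds for every array with mesh $\delta<\delta_0$: if $\sigma$ and $\sigma'$ equal one outside $K$, lie within distance $\varepsilon$ of one in $C^N$, and satisfy $P_\sigma=P_{\sigma'}$, then $\sigma=\sigma'$.*

For $p=2$ the data consist of finitely many numbers. When $K$ has interior, the classes above contain spheres of every finite dimension, provided $\sigma_*>c_*$ on $K$. The Borsuk–Ulam theorem then shows that all three theorems fail.

The data are the whole function $P_\sigma$, not finitely many of its values. The numbers $\delta_0$ and $n$ come from compactness and are not explicit. We do not treat large variations of the conductivity when $d\ge3$.

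The mechanism is as follows. To first order, a perturbation $h$ of the conductivity changes the power by $\int h|\nabla u|^p$. We find voltages for which $u$ has a critical point at a prescribed point $x$, with $|\nabla u(y)|^p\approx H(y-x)$ for a homogeneous function $H$. As $x$ varies, we measure the convolution of $h$ with $H$. For $p=2$ the function $H$ is a polynomial. For $p\neq2$ it is not, and the convolution sees all frequencies of $h$.

### 1.3. Earlier work

The inverse problem is due to Salo and Zhong [22], who recovered the conductivity on the boundary. Brander's thesis [8] treats its gradient on the boundary and the detection of inclusions, and notes that most other results of the linear theory were then open. Guo, Kar and Salo [13] proved interior uniqueness for ordered conductivities.

Cârstea and Feizmohammadi [11] proved uniqueness for smooth conductivities in the plane. For $d\ge3$, Lin and Lin [19] obtained local results. Qiu, Xu, Zhao and Zhou [21] proved uniqueness for all smooth conductivities and report that Colbrook did so independently. These results need an infinite-dimensional family of boundary voltages. The proofs in [11, 19, 21] linearize at solutions without critical points, which is also the setting of the differentiability result for the unsmoothed equation in [14].

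In the linear case, finitely many measurements or electrodes determine conductivities in finite-dimensional classes; see Alberti and Santacesaria [1], Harrach [15], and Alberti, Sanna and Santacesaria [2]. We do not know of an earlier result that identifies an infinite-dimensional class of conductivities with finitely many electrodes.

We borrow the passage from linearized to non-linear uniqueness by interpolation from Stefanov and Uhlmann [24]. The analysis of planar critical points builds on [3, 4, 7, 16].

## 2. $p$-conductivity equation

By uniform convexity, solutions depend continuously in $W^{1,p}$ on the voltages and the conductivity. They satisfy uniform interior $C^{1,\alpha}$ estimates [27], and the equation is uniformly elliptic where the gradient does not vanish. This gives the following fact.

**(R)** Let $\sigma_j$ be bounded in $C^N$ and bounded away from zero, and let corresponding solutions $u_j$ converge to $u$ in $W^{1,p}$. Then $u_j\to u$ in $C^1_{\rm loc}$. Near a compact set where $\nabla u\neq0$, the $u_j$ are bounded in $H^{N+1}$, and they converge in $C^\infty$ if the $\sigma_j$ do.

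### 2.1. Fine arrays

**Lemma 2.1.** *Consider arrays with meshes $\delta_j\to0$. Let $\sigma_j\to\sigma>0$ uniformly and $f_j\to f$ in $C^1(\overline\Omega)$. Let $u_j$ be the solution for $\sigma_j$ with voltages $U_l=f_j(y_l)$. Then $P_{\sigma_j}(U)\to E_\sigma(f)$, and $u_j$ converges in $W^{1,p}(\Omega)$ to the solution $u$ for $\sigma$ with Dirichlet data $f$.*

*Proof.* Take cutoffs $\chi_l$ that equal one on $B(y_l,\delta_j)$, are supported in $B(y_l,2\delta_j)$, and satisfy $|\nabla\chi_l|\le2/\delta_j$. The function $g_j=f_j+\sum_l\chi_l(f_j(y_l)-f_j)$ equals $U_l$ on $e_l$. The difference $g_j-f_j$ has bounded gradient and is supported within distance $2\delta_j$ of $\partial\Omega$, so $g_j\to f$ in $W^{1,p}$. The competitor $g_j+u-f$ shows that $\limsup P_{\sigma_j}(U)\le E_\sigma(f)$.

The function $u_j-g_j$ vanishes on the electrodes. Poincaré's inequality in balls of radius comparable to $\delta_j$ gives
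$$\|u_j-g_j\|^p_{L^p(\partial\Omega)}\le C\delta_j^{p-1}\|\nabla(u_j-g_j)\|^p_{L^p(\Omega)}\to0 .$$
Thus $u_j$ is bounded in $W^{1,p}$ and every weak limit has trace $f$. By lower semicontinuity the limit is $u$ and the energies converge. Hence the convergence is strong. ∎

### 2.2. Monotonicity inequality

The next lemma is a form of the monotonicity inequality of Brander, Kar and Salo [9].

**Lemma 2.2.** *Let $h=\sigma'-\sigma$ be supported in $K$, and let $u$ be the solution for $\sigma$ with voltages $U$. If $P_\sigma(U)=P_{\sigma'}(U)$, then*
$$0\le\int h|\nabla u|^p\,dx\le C\|h\|_\infty^2\int_K|\nabla u|^p\,dx .$$
*The constant depends only on $p$ and on positive upper and lower bounds for the conductivities. The same holds for Dirichlet data.*

*Proof.* The first inequality follows by using $u$ as a competitor for $\sigma'$. Let $u'$ be the solution for $\sigma'$. Since $u'-u$ vanishes on the electrodes, Young's inequality gives
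$$pP_\sigma(U)=p\int\sigma J(\nabla u)\cdot\nabla u'\le P_{\sigma'}(U)+(p-1)\int\sigma(\sigma/\sigma')^{\frac1{p-1}}|\nabla u|^p .$$
Hence $\int(p-1)\sigma\big(1-(\sigma/\sigma')^{1/(p-1)}\big)|\nabla u|^p\le0$. The factor in front of $|\nabla u|^p$ is $h+O(h^2)$. ∎

## 3. A homogeneous solution

Homogeneous $p$-harmonic functions go back to Krol' [18] and Aronsson [5]. We construct the one we need, since its differential equation also yields the last claim below.

**Lemma 3.1.** *There are $k>1$ and a $p$-harmonic function $\varphi$ on $\mathbb R^d$ that is even, homogeneous of degree $k$, and smooth with $\nabla\varphi\ne0$ outside the origin. If $d=2$, then $\nabla\varphi$ has degree $-1$. The function $H=|\nabla\varphi|^p$ is not a polynomial.*

*Proof.* Let $\theta$ be the angle from the $x_d$-axis. We look for $\varphi=r^k\omega(\theta)$ with $k\omega=S\cos\psi$ and $\omega'=S\sin\psi$, where $S>0$. Write $\mu=S'/S$ and $c=(k-1)(p-1)+d-1$. The compatibility condition and the $p$-Laplace equation are
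$$\mu\cos\psi=(k+\psi')\sin\psi,\qquad (c+\psi')\cos\psi+\big((p-1)\mu+(d-2)\cot\theta\big)\sin\psi=0. \tag{3.1}$$
With $D=\cos^2\psi+(p-1)\sin^2\psi$ they are equivalent to
$$D\psi'=-c\cos^2\psi-(p-1)k\sin^2\psi-(d-2)\cot\theta\sin\psi\cos\psi, \tag{3.2}$$
$$D\mu=\big((k-c)\cos\psi-(d-2)\cot\theta\sin\psi\big)\sin\psi. \tag{3.3}$$

Equation (3.2) has the form $\theta\psi'=G(\theta,\psi)$, with $G$ analytic, $G(0,0)=0$ and $\partial_\psi G(0,0)=2-d\le0$. By the Briot–Bouquet theorem it has a unique analytic solution with $\psi(0)=0$. This solution is odd, extends to $\theta<\pi$, and depends continuously on $k$. It is negative for $\theta>0$, since $\psi'(0)<0$ and $\psi'=-c$ at any later zero.

For $k=1$ we have $\psi=-\theta$. As $k\to\infty$, $\psi'\to-\infty$ uniformly on $[\pi/4,\pi/2]$. Hence $\psi(\pi/2)=-\pi$ for some $k>1$. Uniqueness for (3.2) then gives $\psi(\pi-\theta)=-2\pi-\psi(\theta)$.

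Define $S$ by (3.3). Then $\omega$ is analytic and even about $0$, $\pi/2$ and $\pi$, so $\varphi$ is even and smooth outside the origin, with $|\nabla\varphi|=r^{k-1}S$. The flux is continuous, so the equation holds across the origin. If $d=2$, the direction of the gradient is $\theta+\psi$, which has degree $-1$.

Suppose that $H$ is a polynomial. Then $Q=S^p$ is a positive trigonometric polynomial, and $\mu=Q'/(pQ)$ is meromorphic in $\mathbb C$. By (3.1) and (3.3), the function $T=\tan\psi$ satisfies
$$\mu\big(1+(p-1)T^2\big)=(k-c)T-(d-2)T^2\cot\theta,\qquad TT'=(1+T^2)(\mu-kT).$$

If $Q$ is not constant, it has a non-real zero $\theta_0$, which is a pole of $\mu$. The first identity is a quadratic equation with meromorphic coefficients. We can therefore continue $T$ analytically towards $\theta_0$, along a path that avoids a discrete set. After division by $\mu$, the quadratic has holomorphic coefficients at $\theta_0$, where it reduces to $1+(p-1)T^2=0$. The roots are simple, so $T$ is holomorphic at $\theta_0$ and
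$$1+T(\theta_0)^2=\frac{p-2}{p-1}\ne0 .$$
In the second identity the right-hand side now has a pole and the left-hand side does not. This is impossible.

Thus $\mu=0$. Then (3.1) gives $\psi=-k\theta$, so $k=2$. Equation (3.3) becomes $(2-c)\cos2\theta+(d-2)(1+\cos2\theta)=0$. This forces $d=2$ and $c=2$, that is, $p=2$. ∎

Set
$$m=d+(k-1)p .$$
Outside the origin, the Fourier transform $\widehat H$ is smooth, even and homogeneous of degree $-m$. It does not vanish identically there, because $H$ is not a polynomial. We fix finitely many rotations $R_i$ such that
$$\sum_i|\widehat H(R_i\xi)|^2>0\quad\text{for all }\xi\ne0. \tag{3.4}$$

## 4. Critical points as probes

Fix an integer $N>m$ and a number $0<\gamma<1$ with $m+\gamma<N$. In sections 5 and 6 we will require $\gamma$ to be small and to avoid a discrete set.

**Definition 4.1.** An array *provides probes* for $\sigma$ with constant $C_0$ if the following holds. For every $x\in\Omega'$ and every $i$ there are voltages whose solution satisfies
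$$|\nabla u(y)|^p=H(R_i(y-x))+\eta(y)\quad\text{in }\Omega',$$
where
$$\int_{\Omega'\cap\{r<|y-x|<2r\}}|\partial^\beta\eta|\,dy\le C_0r^{m+\gamma-|\beta|}\qquad\text{for }r>0,\ |\beta|\le N .$$
We call these solutions *probes*.

Nothing is assumed about how a probe depends on $x$, or about its behaviour near the electrodes.

Let $\Delta_j$ be the Littlewood–Paley projections, and write $\|h\|_s=\sup_{j\ge0}2^{js}\|\Delta_jh\|_\infty$.

**Lemma 4.2.** *If an array provides probes with constant $C_0$, then every continuous $h$ supported in $K$ satisfies*
$$\|h\|_{-m}\le C\sup_{u}\Big|\int h|\nabla u|^p\,dy\Big|+C(1+C_0)\|h\|_{-m-\gamma/2}.$$
*The supremum is over the probes, and $C$ does not depend on the array or the conductivity.*

*Proof.* Take $\chi\in C_c^\infty(\Omega')$ equal to one near $K$. Split $\chi\eta=\sum_l\eta_l$ with a partition of unity on the annuli $|y-x|\sim2^{-l}$. Then
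$$\|\Delta_j\eta_l\|_{L^1}\le CC_02^{-l(m+\gamma)}\min\{1,2^{(l-j)N}\}.$$
Since $N>m+\gamma$, summing over $l$ gives $\|\Delta_j(\chi\eta)\|_{L^1}\le CC_02^{-j(m+\gamma)}$. Hence $|\int h\eta|\le CC_0\|h\|_{-m-\gamma/2}$. It follows that the functions
$$T_ih(x)=\chi(x)\int H(R_i(y-x))\chi(y)h(y)\,dy$$
are bounded in $L^\infty$ by the right-hand side of the claim.

Each $T_i$ is a pseudodifferential operator of order $-m$ with principal symbol $\chi^2\widehat H(R_i\xi)$. By (3.4), $\sum_iT_i^*T_i$ is elliptic near $K$. A parametrix gives $h=\sum_iQ_iT_ih+Q_0h$, where the $Q_i$ have order $m$ and $Q_0$ is smoothing. An operator of order $m$ is bounded from $L^\infty$ to the space with norm $\|\cdot\|_{-m}$. ∎

**Proposition 4.3.** *Let $\sigma_j\ne\sigma_j'$ be bounded in $C^N$ and bounded away from zero. Suppose that $h_j=\sigma_j'-\sigma_j$ is supported in $K$ and tends to zero uniformly. For each $j$, let an array be given for which $P_{\sigma_j}=P_{\sigma_j'}$ and which provides probes for $\sigma_j$, with a constant independent of $j$.*

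1. *A subsequence of $h_j/\|h_j\|_{-m}$ converges in the norm $\|\cdot\|_{-m-\gamma/2}$ to a distribution $h\ne0$ supported in $K$.*
2. *Suppose in addition that $\sigma_j\to\sigma$ in $C^N$ and that the meshes tend to zero. Then $\langle h,|\nabla u|^p\rangle=0$ for every solution $u\in C^1(\overline\Omega)$ for $\sigma$ that has no critical points.*

*Proof.* By interpolation,
$$\|h_j\|_\infty^2\le C\|h_j\|_{-m}^{2N/(N+m)}\|h_j\|_{C^N}^{2m/(N+m)}=o(\|h_j\|_{-m}),$$
because $N>m$. Write $\tilde h_j=h_j/\|h_j\|_{-m}$. Lemma 2.2 shows that
$$\Big|\int\tilde h_j|\nabla u|^p\Big|\le o(1)\int_K|\nabla u|^p \tag{4.1}$$
for all electrode solutions $u$ for $\sigma_j$, uniformly in the voltages.

For probes the last integral is bounded. Lemma 4.2 therefore bounds $\|\tilde h_j\|_{-m-\gamma/2}$ from below. The first claim follows, since the $\tilde h_j$ are precompact in this norm.

For the second claim, let $u_j$ have the voltages $u(y_l)$. By Lemma 2.1 and (R), $|\nabla u_j|^p$ converges to $|\nabla u|^p$ in $L^1(\Omega')$ and is bounded in $W^{N,1}(\Omega')$. As $N>m+\gamma/2$, we can pass to the limit in (4.1). ∎

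It remains to construct probes and to show that the distribution $h$ cannot exist.

## 5. Probes in the plane

In this section $d=2$, and conductivities belong to $\mathcal S$.

### 5.1. Counting critical points

We regularize the equation by replacing $|\nabla u|^{p-2}$ with $a_\epsilon(|\nabla u|)$, where
$$a_\epsilon(t)=\Big(\frac{\epsilon+t^2}{1+\epsilon t^2}\Big)^{(p-2)/2},\qquad 0<\epsilon<1 .$$
The regularized solutions are smooth in the interior. Since $ta_\epsilon'/a_\epsilon$ lies between $0$ and $p-2$, their complex gradients $G=\partial_zu$ satisfy
$$|\partial_{\bar z}G|\le|1-2/p|\,|\partial_zG|+C|G|.$$
The Bers–Nirenberg representation [6] gives, on relatively compact subdomains,
$$G=e^{s}\,\Phi\circ\chi. \tag{5.1}$$
Here $\Phi$ is holomorphic, $\chi$ is a normalized quasiconformal map of the plane, and $s$ is Hölder continuous. The distortion of $\chi$ and the Hölder norm of $s$ are bounded independently of $\epsilon$, the solution and $\sigma\in\mathcal S$. For constant $\sigma$ one may take $s=0$.

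The regularized energy densities are convex and converge locally uniformly to the original one, and Lipschitz competitors are dense. Hence the regularized minimizers of a Dirichlet problem, or of a problem with arcs as electrodes, converge to the original minimizer as $\epsilon\to0$. By (5.1) the convergence holds in $C^1_{\rm loc}$.

Thus (5.1) also holds for solutions of the $p$-conductivity equation (compare [4, 7]). The critical points of a non-constant solution are isolated. Each has a positive *multiplicity*, namely the local degree of $G$.

**Lemma 5.1.** *Let $\Omega$ be simply connected and let the array consist of $M$ arcs. A non-constant solution has at most $(M-2)/2$ critical points in $\Omega$, counted with multiplicity.*

*Proof.* The degree is stable under uniform convergence, so it suffices to consider a regularized solution $u$. It solves a linear equation $\operatorname{div}(a\nabla u)=0$, where $a$ is smooth in $\Omega$ and bounded above and below. Its stream function $v$ is constant on each gap.

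The map $u+iv$ is quasiregular. It therefore equals $F\circ\chi_1$, where $\chi_1$ maps $\Omega$ quasiconformally onto the upper half-plane, and $F$ is holomorphic with finite Dirichlet integral. We place $\infty$ in the image of a gap. At a critical point of multiplicity $n$, the leading Taylor term of $u-u(z_0)$ is $\operatorname{Re}(c(z-z_0)^{n+1})$. So $u+iv$ has local degree $n+1$ there, and $F'$ has a zero of order $n$.

On the real axis, $\operatorname{Re}F$ and $\operatorname{Im}F$ are alternately constant on $2M$ intervals. By reflection, $(F')^2$ extends holomorphically to the plane minus the $2M$ endpoints. It is locally integrable, so it has at most simple poles, and it is $O(z^{-4})$ at infinity. Hence it has at most $2M-4$ zeros. A zero of $F'$ of order $n$ in the upper half-plane accounts, together with its reflection, for $4n$ of them. ∎

### 5.2. Behaviour at a simple critical point

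We use the hodograph method, as in [16]. Where $\nabla u$ is a diffeomorphism, define the Legendre transform $u^*(\xi)=y\cdot\xi-u(y)$ with $\xi=\nabla u(y)$. Then $\nabla u^*=y$ and $D^2u^*=(D^2u)^{-1}$. In polar coordinates $\xi=\rho e^{i\theta}$ the equation becomes
$$u^*_{\rho\rho}+(p-1)\big(\rho^{-1}u^*_\rho+\rho^{-2}u^*_{\theta\theta}\big)=-\big(\nabla\log\sigma(y)\cdot\xi\big)\det D^2u^*. \tag{5.2}$$
The left-hand side annihilates $\rho^\lambda e^{i\ell\theta}$ when $\lambda^2+(p-2)\lambda=(p-1)\ell^2$. The roots that are at least one form a sequence $1=\lambda_1<\lambda_2<\cdots$, indexed by $|\ell|$. We write $\lambda=\lambda_2$.

**Lemma 5.2.** *Let $v$ be $p$-harmonic in the plane with $v(0)=0$. Suppose $\partial_zv$ is a quasiconformal homeomorphism of the plane fixing the origin. Then $v^*=\rho^\lambda\operatorname{Re}(ae^{2i\theta})$ for some $a\in\mathbb C\setminus\{0\}$.*

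*Proof.* Outside the origin $\partial_zv$ is a homeomorphic solution of a Beltrami equation with smooth coefficients, hence a diffeomorphism. Its inverse is quasiconformal, so $v^*$ is $o(\rho)$ at zero and grows at most polynomially. Expanding (5.2) in a Fourier series gives a finite sum
$$v^*=\sum_{\ell=2}^{\ell_0}\rho^{\lambda_\ell}\operatorname{Re}(a_\ell e^{i\ell\theta}),\qquad a_{\ell_0}\ne0 .$$
On large circles $\nabla v^*$ has degree $1-\ell_0$. This degree must be $-1$, so $\ell_0=2$. ∎

The lemma applies to $\varphi$, whose complex gradient is quasiregular, proper and of degree one. So $\lambda=k/(k-1)$. The functions $c\varphi(R\,\cdot)$, with $c>0$ and $R$ a rotation, are exactly the functions $\varphi_a$ whose Legendre transform is $\rho^\lambda\operatorname{Re}(ae^{2i\theta})$. Moreover, $\varphi_{-a}=-\varphi_a$, and $\varphi_{ta}$ is a positive multiple of $\varphi_a$ when $t>0$.

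**Lemma 5.3.** *Let $\mathcal U$ be a compact subset of $\mathcal S\times C^1(\overline{\Omega''})\times\overline{\Omega'}$. For each $(\sigma,u,x)\in\mathcal U$, suppose that $u$ is a solution for $\sigma$, and that $x$ is its only critical point in $\Omega''$ and has multiplicity one. If $\gamma$ is small, depending only on $p$, then there is $C$ with the following property. For each triple there is $a$ with $1/C\le|a|\le C$ such that*
$$\big|\partial^\beta\big(u(y)-u(x)-\varphi_a(y-x)\big)\big|\le C|y-x|^{k+\gamma-|\beta|},\qquad |\nabla u(y)|\ge|y-x|^{k-1}/C$$
*for $y\in\Omega'\setminus\{x\}$ and $|\beta|\le N+1$.*

*Proof.* Away from $x$ the estimates follow from compactness and (R). We translate so that $x=0$ and $u(0)=0$.

*Blow-up.* Let $\omega(r)=\max_{B(0,r)}|\nabla u|$ and $u_r(y)=u(ry)/(r\omega(r))$. Take any sequence of triples and any radii tending to zero. Along a subsequence the factors in (5.1) converge, and the limit of $\Phi$ has a simple zero at the limit of $\chi(0)$. Hence $G=b\cdot(\chi-\chi(0))$, where the functions $b$ are equicontinuous and bounded away from zero near the origin.

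By compactness of normalized quasiconformal maps, a further subsequence of $u_r$ converges to a function satisfying the assumptions of Lemma 5.2. Thus, uniformly in $\mathcal U$, the $u_r$ approach the compact set of normalized functions $\varphi_a$ as $r\to0$. They do so in $C^1_{\rm loc}(\mathbb R^2)$ and in $C^\infty_{\rm loc}(\mathbb R^2\setminus\{0\})$.

*Hodograph bounds.* It follows that $\omega(r/2)/\omega(r)\to2^{1-k}$ uniformly. It also follows that $\nabla u$ is a local diffeomorphism of degree $-1$ in a punctured disc of fixed size. So $u^*$ is defined for $\rho<\rho_0$, with $\rho_0$ uniform. With $r=|\nabla u^*|$ we have, for every $\epsilon>0$,
$$c_\epsilon\rho^{\lambda-1+\epsilon}\le r\le C_\epsilon\rho^{\lambda-1-\epsilon},\qquad|\partial^\beta u^*|\le C_\beta\, r\rho^{1-|\beta|}. \tag{5.3}$$

*Rate.* Multiply (5.2) by $\rho^2$. In the variables $(\log\rho,\theta)$ we obtain an elliptic equation with constant coefficients on a half-cylinder. Its right-hand side is $O(\rho r^2)=O(\rho^{2\lambda-1-2\epsilon})$ with all derivatives, and $u^*=O(\rho^{\lambda-\epsilon})$.

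Fix $0<\gamma'<\min\{\lambda-1,\lambda_3-\lambda\}$ and take $\epsilon$ small. The only exponent of the homogeneous equation in $[\lambda-\epsilon,\lambda+\gamma']$ is $\lambda$. Solving the ordinary differential equations for the Fourier coefficients gives
$$u^*=\rho^\lambda\operatorname{Re}(ae^{2i\theta})+O(\rho^{\lambda+\gamma'}),$$
with the corresponding estimates for derivatives and with $|a|\le C$. The lower bound in (5.3), used with $\epsilon<\gamma'$ at a fixed small $\rho$, gives $|a|\ge1/C$. Inverting the Legendre transform on dyadic annuli proves the claim for $\gamma\le(k-1)\gamma'$. ∎

### 5.3. Steering the critical point

**Proposition 5.4.**

1. *If $\Omega$ is simply connected, then any five disjoint arcs provide probes for all $\sigma\in\mathcal S$, with a common constant.*
2. *Let $\sigma_j\to\sigma$ in $\mathcal S$, and consider arrays with meshes tending to zero. For large $j$, the $j$th array provides probes for $\sigma_j$, with a constant independent of $j$.*

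*Proof.* Let $\Sigma=\{V\in\mathbb R^5:\sum V_l=0,\ |V|=1\}$, which is a three-dimensional sphere.

In the first case, let $u_V$ be the solution with voltages $V\in\Sigma$. By Lemma 5.1 it has at most one critical point, counted with multiplicity.

In the second case, place five arcs on the boundary of a disc containing $\overline\Omega$. Let $w_V$ be the solution in this disc for $\sigma$. Let $u_V$ be the solution in $\Omega$ for $\sigma_j$ with voltages $w_V(y_l)$. By Lemma 2.1 and (R), $u_V\to w_V$ in $C^1_{\rm loc}(\Omega)$ as $j\to\infty$, uniformly in $V$. By Lemma 5.1 and stability of the degree, the following holds for large $j$: if $u_V$ has a critical point in $\overline{\Omega'}$, then it has multiplicity one and is the only critical point in $\Omega''$.

In both cases $V\mapsto u_V$ is continuous and odd. The triples consisting of the conductivity, $u_V$ and a critical point in $\overline{\Omega'}$ form, together with their limits, a set to which Lemma 5.3 applies.

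Fix $x\in\Omega'$ and $i$, and choose $a_i$ with $\varphi_{a_i}=\varphi(R_i\,\cdot)$. On the closed symmetric set $Z=\{V:\nabla u_V(x)=0\}$, Lemma 5.3 defines an odd function $a(V)\ne0$. It is continuous, because the rescalings of $u_V$ at $x$ converge to $\varphi_{a(V)}$ uniformly in $V$.

Extend $\operatorname{Im}(\overline{a_i}\,a(V))$ to a continuous odd function $g$ on $\Sigma$. By the Borsuk–Ulam theorem, the map $V\mapsto(\nabla u_V(x),g(V))\in\mathbb R^3$ has a zero. At this zero, $a(V)$ is a real multiple of $a_i$. So a real multiple of $u_V$, with a uniformly bounded factor, has the leading term $\varphi(R_i(y-x))$. By Lemma 5.3 it is a probe. ∎

## 6. Probes near a constant conductivity

Now let $d\ge2$. A critical point need not keep its shape under perturbation when $d\ge3$. We show that finitely many conditions on the voltages suffice to preserve it.

Let $B$ be a ball centred at the origin with radius larger than $\operatorname{diam}\Omega$. Define weighted spaces $V^n_t$ by the norms
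$$\|w\|^2=\sum_{|\beta|\le n}\int_B|y|^{2(|\beta|-t)-d}|\partial^\beta w|^2\,dy .$$
Put $X=V^{N+1}_{k+\gamma}$ and $Y=V^{N-1}_{\nu+\gamma}$, where $\nu=(k-1)(p-1)-1$.

**Lemma 6.1.** *Suppose $\gamma$ avoids a certain discrete set. There are $g=(g_1,\dots,g_n)\in C^\infty(\partial B)^n$ and a continuous map $(\sigma,s)\mapsto(w,\alpha)\in X\times\mathbb R^n$ such that*
$$\operatorname{div}\big(\sigma J(\nabla\varphi+\nabla w)\big)=s\ \text{ in }B\setminus\{0\},\qquad w=\alpha\cdot g\ \text{ on }\partial B .$$
*The map is defined near $(1,0)$ in $C^N(\overline B)\times Y$ and vanishes at $(1,0)$.*

*Proof.* Let $L=\operatorname{div}(DJ(\nabla\varphi)\nabla\,\cdot)$. Up to a power of $|y|$, this is a translation invariant elliptic operator on the cylinder $\mathbb R\times S^{d-1}$. By [17, 20], the following holds for $\gamma$ outside a discrete set:

- $L$ is an isomorphism between the weighted spaces on $\mathbb R^d\setminus\{0\}$ that correspond to $X$ and $Y$;
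- $w\mapsto(Lw,w|_{\partial B})$ is a Fredholm operator from $X$ to $Y\times H^{N+1/2}(\partial B)$.

The first statement shows that $L:X\to Y$ is surjective. The Fredholm operator is injective. Indeed, integrating $wLw$ by parts outside $B(0,r)$ produces an inner boundary term of size $O(r^{m+2\gamma})$, so an element of the kernel has zero energy.

Hence the traces of the solutions of $Lw=0$ in $X$ form a closed subspace of finite codimension. Choose smooth $g_1,\dots,g_n$ forming a basis of a complement. Then
$$(w,\alpha)\mapsto(Lw,\ w|_{\partial B}-\alpha\cdot g)$$
is an isomorphism.

Since $N>d/2$, the space $H^N$ on an annulus is an algebra. Rescaling dyadic annuli shows that $(\sigma,w)\mapsto\operatorname{div}\big(\sigma(J(\nabla\varphi+\nabla w)-J(\nabla\varphi))\big)$ is a $C^1$ map into $Y$ for small $w\in X$. The remaining term equals $\operatorname{div}\big((\sigma-\sigma(0))J(\nabla\varphi)\big)$. It depends boundedly and linearly on $\sigma$ as an element of $Y$, because $\gamma<1$. The implicit function theorem now applies. ∎

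**Proposition 6.2.** *There are $\varepsilon_1,\delta_1,C_0>0$ with the following property. If $\sigma=1$ outside $K$ and $\|\sigma-1\|_{C^N}<\varepsilon_1$, then every array with mesh less than $\delta_1$ provides probes for $\sigma$ with constant $C_0$.*

*Proof.* Take $\chi\in C_c^\infty(\Omega)$ equal to one near $\overline{\Omega'}$, and let $\Gamma$ be the closure of $\{0<\chi<1\}$, where $0\le\chi\le1$. Given $x\in\Omega'$ and $i$, use $R_i(y-x)$ as the new coordinate. Then $\overline\Omega\subset B$, and $\Gamma$ stays at a fixed distance from the origin. All choices below are uniform in $x$ and $i$.

For $b\in\mathbb R^n$, let $v_b$ be the $p$-harmonic function in $B$ with boundary values $\varphi+b\cdot g$. Choose $b_0>0$ so that $|\nabla v_b|$ is bounded from below near $\Gamma$ for $|b|\le b_0$.

Let $u_b$ be the electrode solution for $\sigma$ with voltages $v_b(y_l)$, and set
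$$\tilde u_b=v_b+\chi(u_b-v_b),\qquad s_b=\operatorname{div}\big(\sigma J(\nabla\tilde u_b)\big).$$
The source $s_b$ is supported in $\Gamma$. By Lemma 2.1 and (R), $u_b-v_b\to0$ in $C^\infty$ near $\Gamma$ as $\varepsilon_1,\delta_1\to0$, uniformly in $|b|\le b_0$. Thus $s_b$ is as small in $Y$ as we wish, and it depends continuously on $b$.

For small $\varepsilon_1$ and $\delta_1$, the map $b\mapsto\alpha(\sigma,s_b)$ therefore takes the ball $|b|\le b_0$ continuously into itself. By Brouwer's theorem it has a fixed point $b$. Let $w=w(\sigma,s_b)$.

The function $\varphi+w$ belongs to $C^1(\overline B)$, so it satisfies its equation also across the origin. Hence $\varphi+w$ and $\tilde u_b$ solve the same Dirichlet problem with the same source, and they coincide. In particular, $u_b=\varphi+w$ in $\Omega'$. Since $w$ is small in $X$, the function $|\nabla u_b|^p-H$ is bounded in $V^N_{m-d+\gamma}$ on $\Omega'$. The Cauchy–Schwarz inequality gives the estimate in Definition 4.1. ∎

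## 7. Linearized problem

### 7.1. Constant conductivity

**Lemma 7.1.** *Let $h$ be a compactly supported distribution. If $\langle h,|\nabla u|^p\rangle=0$ for all $p$-harmonic functions $u$ on $\mathbb R^d$ without critical points, then $h=0$.*

*Proof.* We use the solutions of Wolff [22, section 3]. There is a smooth periodic function $w$ with $w^2+(w')^2>0$ such that $u=e^{\rho\cdot x}w(\rho^\perp\cdot x+t)$ is $p$-harmonic whenever $\rho\cdot\rho^\perp=0$ and $|\rho|=|\rho^\perp|>0$. The average of $|\nabla u|^p$ over a period in $t$ is a positive multiple of $e^{p\rho\cdot x}$. So the Laplace transform of $h$ vanishes. ∎

### 7.2. Smooth conductivity in the plane

For a symmetric matrix field $A$ and a vector field $Y$, let
$$\mathcal L_YA=(\operatorname{div}Y)A+(Y\cdot\nabla)A-(DY)A-A(DY)^T .$$
This is the derivative of the pull-back of the conductivity $A$ along the flow of $Y$. Write $L=\operatorname{div}(A\nabla\,\cdot)$. If $Lv=0$, then
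$$\operatorname{div}\big((\mathcal L_YA)\nabla v\big)+L(Y\cdot\nabla v)=0. \tag{7.1}$$
This identity is linear in $Y$, so it also holds when $Y$ is a distribution.

The next lemma is an infinitesimal version of uniqueness up to a change of variables. Its reduction to isothermal coordinates is due to Sylvester [25].

**Lemma 7.2.** *Let $A$ be smooth and positive definite on a closed disc $\overline B\subset\mathbb R^2$. Let $\dot A$ be a symmetric matrix of distributions with compact support in $B$. Suppose $\langle\dot A,\nabla v_1\otimes\nabla v_2\rangle=0$ for all $v_1,v_2\in C^\infty(\overline B)$ with $Lv_1=Lv_2=0$. Then $\dot A=\mathcal L_YA$ for a distributional vector field $Y$ with compact support in $B$.*

*Proof.* The statement is invariant under changes of coordinates, so we may assume $A=aI$. Then $\psi=\sqrt a\,v$ solves $\Delta\psi=V\psi$, where $V=\Delta\sqrt a/\sqrt a$.

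Choose smooth functions with $m_0=1$ and $4\partial_{\bar z}m_{j+1}=(V-\Delta)m_j$. The operator $e^{-\zeta z}(\Delta-V)e^{\zeta z}$ has a right inverse of norm $O(|\zeta|^{-1})$ on every Sobolev space $H^t(B)$ [26]. Hence, for each $n$ and all large $\zeta\in\mathbb C$, there are solutions
$$\psi_\zeta=e^{\zeta z}\Big(\sum_{j\le n}m_j\zeta^{-j}+O_{C^n}(|\zeta|^{-n})\Big).$$

Write $\dot A$ as a scalar matrix plus a trace-free part $S$, and put $\mu=S_{11}+iS_{12}$. Then
$$S\nabla v_1\cdot\nabla v_2=2\big(\mu\,\partial_zv_1\partial_zv_2+\bar\mu\,\partial_{\bar z}v_1\partial_{\bar z}v_2\big).$$
Test the assumption with the solutions corresponding to $\psi_\zeta$ and $\psi_{\tau-\zeta}$, for fixed $\tau\in\mathbb C$. The terms of order $\zeta^2$ give $\langle\mu/a,e^{\tau z}\rangle=0$. Therefore the equation
$$2\partial_{\bar z}(Y^1+iY^2)=-\mu/a$$
has a solution with compact support in $B$, given by the Cauchy transform.

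For this $Y$ we have $\dot A-\mathcal L_YA=\beta I$ with a scalar distribution $\beta$. By (7.1), $\langle\beta,\nabla v_1\cdot\nabla v_2\rangle=0$ for all solutions. Since $2a\nabla v_1\cdot\nabla v_2=L(v_1v_2)$, the distribution $q=a^{-1}L(\beta/a)$ annihilates all products of solutions of $\Delta\psi=V\psi$.

The product $\psi_\zeta\overline{\psi_{-\zeta}}$ equals $e^{2i\operatorname{Im}(\zeta z)}$ times an elliptic classical symbol of order zero, up to an error of arbitrarily high order. So an elliptic pseudodifferential operator maps $q$ to a smooth function, and $q$ is smooth.

We now use the completeness result behind Bukhgeim's theorem [10] (see also [12]): for smooth $V$ on a disc, a smooth compactly supported function orthogonal to all products of two solutions of $\Delta\psi=V\psi$ vanishes. Thus $q=0$. Then $\beta/a$ is a compactly supported solution of an elliptic equation, so $\beta=0$. ∎

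**Proposition 7.3.** *Let $\sigma$ be a smooth conductivity on $\mathbb R^2$, and let $h$ be a distribution with compact support in a disc $B$. If $\langle h,|\nabla u|^p\rangle=0$ for all solutions $u\in C^\infty(\overline B)$ without critical points, then $h=0$.*

*Proof.* Such a solution $u$ exists: apply Lemma 5.1 with two electrodes on a larger disc. Write $J=J(\nabla u)$, $A=\sigma DJ(\nabla u)$ and $T=\sigma D^2J(\nabla u)$. The tensor $T$ is symmetric in its three indices.

Let $v_1,v_2$ be smooth solutions of $Lv=0$. By the implicit function theorem, the solution with boundary values $u+t_1v_1+t_2v_2$ has no critical points and depends smoothly on small $t$. Its mixed derivative $v_{12}$ at $t=0$ satisfies $Lv_{12}=-\operatorname{div}T(\nabla v_1,\nabla v_2)$. Differentiating the assumption gives
$$\langle h,J\cdot\nabla v_1\rangle=0,\qquad\langle h,\ \sigma^{-1}A\nabla v_1\cdot\nabla v_2+J\cdot\nabla v_{12}\rangle=0. \tag{7.2}$$

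Let $w$ solve $Lw=-\operatorname{div}(hJ)$ with zero Dirichlet data. It is smooth near $\partial B$, and by the first identity in (7.2) its Neumann data vanish. By unique continuation $w$ has compact support in $B$. Consequently
$$\langle h,J\cdot\nabla v_{12}\rangle=\langle w,Lv_{12}\rangle=\langle\nabla w,T(\nabla v_1,\nabla v_2)\rangle .$$
The second identity in (7.2) and Lemma 7.2 now give a compactly supported $Y$ with
$$\dot A:=h\sigma^{-1}A+T\nabla w=\mathcal L_YA. \tag{7.3}$$

By homogeneity, $A\nabla u=(p-1)\sigma J$ and $\dot A\nabla u=(p-1)hJ+(p-2)A\nabla w$. Hence $Lu=0$ and $\operatorname{div}(\dot A\nabla u)+Lw=0$. Comparing this with (7.1) gives $L(w-Y\cdot\nabla u)=0$. As the support is compact, $w=Y\cdot\nabla u$.

The derivative of the energy density $\sigma|\xi|^p/p$ under pull-back along $Y$ is
$$W_Y(\xi)=\tfrac1p\operatorname{div}(\sigma Y)|\xi|^p-\sigma|\xi|^{p-2}\,\xi\cdot(DY)\xi .$$
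The chain rule gives $\mathcal L_YA=D^2_\xi W_Y(\nabla u)+T\nabla(Y\cdot\nabla u)$. So (7.3) says that the $\xi$-Hessian of $h|\xi|^p/p-W_Y(\xi)$ vanishes at $\xi=\nabla u$.

Measure the angle $\theta$ of $\xi$ from the smooth direction $\nabla u$. The last function then has the form $|\xi|^pg(\theta)$, where
$$g=\alpha_0+\alpha_1\cos2\theta+\alpha_2\sin2\theta$$
and the coefficients are distributions. The vanishing of the Hessian means $g(0)=g'(0)=g''(0)=0$, so all three coefficients vanish. The coefficients $\alpha_1,\alpha_2$ are the components of the trace-free symmetric part of $\sigma DY$. Thus $Y^1+iY^2$ is holomorphic. It has compact support, so $Y=0$, and finally $h=p\alpha_0=0$. ∎

## 8. Interior uniqueness

We use the theorem of Cârstea and Feizmohammadi [11]: on a closed disc, two smooth positive conductivities with the same Dirichlet to Neumann map for the $p$-conductivity equation, $p\ne2$, are equal.

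It has the following consequence.

**(U)** If $d=2$, $\sigma,\sigma'\in\mathcal S$ and $E_\sigma(f)=E_{\sigma'}(f)$ for a dense set of smooth $f$, then $\sigma=\sigma'$.

Indeed, by continuity the energies agree for all $f\in W^{1,p}(\Omega)$. In a disc $B\supset\overline\Omega$, the minimal energy is the minimum of $\int_{B\setminus\Omega}\sigma_*|\nabla v|^p+E_\sigma(v)$ over all $v$ with the given values on $\partial B$. So the energies in $B$ agree, and hence so do their derivatives.

*Proof of Theorem 1.1.* If the theorem fails, there are arrays with meshes tending to zero and conductivities $\sigma_j\ne\sigma_j'$ in $\mathcal S$ with $P_{\sigma_j}=P_{\sigma_j'}$. Along a subsequence, $\sigma_j\to\sigma$ and $\sigma_j'\to\sigma'$ in $\mathcal S$. Lemma 2.1 gives $E_\sigma=E_{\sigma'}$ on smooth data, so $\sigma=\sigma'$ by (U).

By Proposition 5.4 the arrays provide probes with a common constant. Proposition 4.3 yields a distribution $h\ne0$ that annihilates $|\nabla u|^p$ for every solution without critical points on a closed disc containing $\overline\Omega$. This contradicts Proposition 7.3. ∎

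*Proof of Theorem 1.2.* It suffices to treat the two conditions separately. Suppose that for every $j$ there are $\sigma_j\ne\sigma_j'$ in $\mathcal S$ with the same five-electrode data that satisfy the condition with $n=j$. Along a subsequence both sequences converge. The limits are equal, by density of polynomials in the first case and by (U) in the second. Call the limit $\sigma$. Propositions 5.4 and 4.3 give a limit $h\neq0$ of the normalized differences.

In the first case all moments of $h$ vanish, which is a contradiction.

In the second case, Lemma 2.2 shows that (4.1) also holds for the Dirichlet solutions with data $f_i$, $i\le j$. As in Proposition 4.3, we obtain $\langle h,|\nabla u|^p\rangle=0$ whenever $u$ is a solution for $\sigma$ with data $f_i$ and without critical points. Near a smooth solution without critical points on $\overline\Omega$, solutions depend continuously in $C^\infty$ on their data. By density the identity therefore holds for all such solutions. This contradicts Proposition 7.3. ∎

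*Proof of Theorem 1.3.* Take $N$ as in section 4. If the theorem fails, there are arrays with meshes tending to zero and conductivities $\sigma_j\ne\sigma_j'$ with the same data, both tending to one in $C^N$. By Proposition 6.2 the arrays provide probes with a common constant. Proposition 4.3 yields a distribution $h\ne0$ that annihilates $|\nabla u|^p$ for all $p$-harmonic functions without critical points. This contradicts Lemma 7.1. ∎

## References

1. G. S. Alberti, M. Santacesaria, Calderón's inverse problem with a finite number of measurements, *Forum Math. Sigma* 7 (2019).
2. G. S. Alberti, S. Sanna, M. Santacesaria, Inverse problems with a single random experiment, arXiv:2612.13517.
3. G. Alessandrini, Critical points of solutions of elliptic equations in two variables, *Ann. Scuola Norm. Sup. Pisa* 14 (1987).
4. G. Alessandrini, M. Sigalotti, Geometric properties of solutions to the anisotropic $p$-Laplace equation in dimension two, *Ann. Acad. Sci. Fenn. Math.* 26 (2001).
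5. G. Aronsson, Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$, *Manuscripta Math.* 56 (1986).
6. L. Bers, L. Nirenberg, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali, Cremonese, 1955.
7. B. Bojarski, T. Iwaniec, $p$-harmonic equation and quasiregular mappings, *Banach Center Publ.* 19 (1987).
8. T. Brander, *Calderón's problem for $p$-Laplace type equations*, thesis, arXiv:1604.05844.
9. T. Brander, M. Kar, M. Salo, Enclosure method for the $p$-Laplace equation, *Inverse Problems* 31 (2015).
10. A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008).
11. C. I. Cârstea, A. Feizmohammadi, Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation, arXiv:2405.04123.
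12. C. Guillarmou, L. Tzou, Calderón inverse problem with partial data on Riemann surfaces, *Duke Math. J.* 158 (2011).
13. C.-Y. Guo, M. Kar, M. Salo, Inverse problems for $p$-Laplace type equations under monotonicity assumptions, *Rend. Istit. Mat. Univ. Trieste* 48 (2016).
14. A. Hannukainen, N. Hyvönen, L. Mustonen, An inverse boundary value problem for the $p$-Laplacian, arXiv:1803.10591.
15. B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, *Inverse Problems* 35 (2019).
16. T. Iwaniec, J. Manfredi, Regularity of $p$-harmonic functions on the plane, *Rev. Mat. Iberoamericana* 5 (1989).
17. V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trudy Moskov. Mat. Obšč.* 16 (1967).
18. I. N. Krol', The behaviour of the solutions of a certain quasilinear equation near zero cusps of the boundary, *Trudy Mat. Inst. Steklov.* 125 (1973).
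19. C.-L. Lin, Y.-H. Lin, A rigidity result for the weighted $p$-Laplace equation in higher dimensions, arXiv:2610.05866.
20. R. B. Lockhart, R. C. McOwen, Elliptic differential operators on noncompact manifolds, *Ann. Scuola Norm. Sup. Pisa* 12 (1985).
21. D. Qiu, X. Xu, Y. Zhao, T. Zhou, On an inverse boundary value problem for the weighted $p$-Laplace equation, arXiv:2612.07881.
22. M. Salo, X. Zhong, An inverse problem for the $p$-Laplacian: boundary determination, *SIAM J. Math. Anal.* 44 (2012).
23. E. Somersalo, M. Cheney, D. Isaacson, Existence and uniqueness for electrode models for electric current computed tomography, *SIAM J. Appl. Math.* 52 (1992).
24. P. Stefanov, G. Uhlmann, Linearizing non-linear inverse problems and an application to inverse backscattering, *J. Funct. Anal.* 256 (2009).
25. J. Sylvester, An anisotropic inverse boundary value problem, *Comm. Pure Appl. Math.* 43 (1990).
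26. J. Sylvester, G. Uhlmann, A uniqueness theorem for an inverse boundary value problem in electrical prospection, *Comm. Pure Appl. Math.* 39 (1986).
27. P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984).
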